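\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\begin{document}

\title{Diffusion-Limited Coalescence, $A+A\rightleftharpoons A$, with a Trap,\\ in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reversible diffusion-limited coalescence next to a planar trap. Its non-equilibrium steady state has so far been solved only in one dimension. We obtain the concentration profile in every dimension $d\ge2$, for small birth rate $\beta$, with rigorous control of the errors. To leading order it obeys a reaction-diffusion equation whose rate coefficients are given by the lattice Green function. In two and three dimensions we also find the exact first correction to the profile and to the trapping rate, and the pair correlation function. No choice of rate coefficients can absorb the correction. The error of the best reaction-diffusion approximation is of order $1$ in $d=1$, of order $1/\ln(1/\beta)$ in $d=2$, and of order $\beta^{1/2}$ in $d=3$. The critical dimension of the trap problem is therefore two.
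\end{abstract}

\maketitle

\section{Introduction}

Diffusion-limited reactions are commonly described by reaction-diffusion equations, but away from equilibrium the error of this description can seldom be calculated. Reversible coalescence next to a trap is an exception. Ben-Avraham~\cite{trap} solved its steady state on the line, found an exponential profile which the reaction-diffusion equation cannot match, and asked in which dimension that equation becomes accurate. Simulations of fronts had suggested three~\cite{waves} (see also~\cite{Moro}). The solution was later extended to drift and to a mobile trap~\cite{drift,mobile}. These works rely on the method of empty intervals, which is confined to one dimension, and the trap problem in two and three dimensions was posed again in~\cite{Mobilia}.

More is known without the trap. The renormalization group gives an upper critical dimension of two for the critical exponents~\cite{JMS}. In $d\ge3$, weak perturbations of the voter model, which include the dual of our process, obey a reaction-diffusion equation over finite rescaled times~\cite{CDP}. The logarithmic reduction of the branching rate in $d=2$ appears in~\cite{DFL,EFPS}. Fluctuation corrections have been computed by field theory for irreversible reactions, in the bulk~\cite{bulk} and near a reflecting wall~\cite{RK}, and rigorously for the homogeneous equilibrium of a population model with weak noise~\cite{FP}.

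In this paper we derive the steady state with a planar trap for all $d\ge2$, in the limit of small birth rate. This is the regime of the continuum limit in~\cite{trap}. We prove that the reaction-diffusion equation gives the leading term, and in $d=2,3$ we obtain the next term exactly. To our knowledge neither result was available for this steady state. The main step is an identity that ties the fluctuations of a dual spin to the curvature of the profile. It closes the hierarchy of correlation functions to the required accuracy.

Section~\ref{sec:model} defines the model and the dual spins that take the place of empty intervals. In Section~\ref{sec:trap} we state and derive the steady state. Section~\ref{sec:rd} compares it with the reaction-diffusion equation, and Section~\ref{sec:disc} lists some open problems.

\section{Reversible Coalescence}
\label{sec:model}

We use the rules of~\cite{trap} on a $d$-dimensional hypercubic lattice of spacing $a$. A particle hops to each neighboring site at rate $D/a^2$, and gives birth onto each at rate $v/2a$. Two particles on one site merge at once. In units where $a=D=1$, the hopping rate is $1$ and the birth rate is $\beta=va/2D$. Without a trap, detailed balance holds when sites are occupied independently with probability
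\begin{equation}
\theta=\frac{\beta}{1+\beta},
\end{equation}
so that $c_{eq}=\theta/a^d$. The trap removes every particle that leaves the half-space $\Lambda=\{x_1\ge1\}$. The steady state is the long-time limit reached from the full lattice, or from equilibrium. We denote its one- and two-site occupation probabilities by $\rho(x)$ and $\rho_2(x,y)$.

Place a spin $\eta(x)\in\{0,1\}$ on each site, with $\eta=0$ on the trap, and identify $\eta$ with the set where it equals $1$. For each $x\in\Lambda$ and each neighbor $y$, let ``hop marks'' arrive at rate $1$ and ``birth marks'' at rate $\beta$. At a hop mark $\eta(x)$ is replaced by $\eta(y)$, and at a birth mark by $\max\{\eta(x),\eta(y)\}$. This is the biased voter model. Read backward in time, the marks generate the set $\xi_t$ of particles, so that
\begin{equation}
\label{dual}
{\rm Prob}(\xi_t\cap B=\emptyset\mid\xi_0=A)={\rm Prob}(\eta_t\cap A=\emptyset\mid\eta_0=B).
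\end{equation}
Started from all ones, the law of $\eta_t$ decreases to a stationary law~\cite{Liggett}. Unless stated otherwise, $\eta_t$ is the corresponding stationary process, $\cF_t$ is its history, and $\av{\cdot}$ is the average.

The spins are self-dual, with duality function $(1-\theta)^{|\eta\cap\eta'|}$~\cite{SL}, and the trap preserves this property. Indeed, let the generator of one bond act on $\eta$, and omit the factor due to the other sites. The result vanishes unless both $\eta$ and $\eta'$ change across the bond. It then equals $\theta$ if they agree and $-\beta$ if they do not. A bond from $x$ to the trap gives $\theta\eta(x)\eta'(x)$. All these expressions are symmetric in $\eta$ and $\eta'$.

Now start the spins from a finite set $B$. The number of ones tends to $0$ or $\infty$, since any $n$ of them can vanish in unit time with probability bounded below in terms of $n$. By self-duality, the extinction probability equals the stationary average $\av{(1-\theta)^{|\eta\cap B|}}$. By~(\ref{dual}), it is also the limiting probability that $B$ holds no particles, for either initial condition. Thus the steady state is obtained by keeping each one of $\eta$ independently with probability $\theta$, which is the thinning relation of~\cite{SL}. In particular,
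\begin{equation}
\label{thin}
\rho(x)=\theta u(x),\qquad \rho_2(x,y)=\theta^2\av{\eta(x)\eta(y)}\quad(x\ne y),
\end{equation}
where $u(x)=\av{\eta(x)}$ depends only on $x_1$.

By~(\ref{dual}), $w=1-u$ is the probability that the progeny of one particle dies out. Follow one particle, and switch to its offspring whenever that is born on the side away from the trap. The first coordinate then steps up at rate $1+\beta$ and down at rate $1$, so
\begin{equation}
\label{oneD}
w(x)\le(1+\beta)^{-x_1}.
\end{equation}
In $d=1$ this describes the rightmost particle, equality holds, and we recover the profile of~\cite{trap}.

Let $\Delta$ be the lattice Laplacian, and $P_t=e^{t\Delta}$ the heat semigroup with absorption at the trap. The spins obey
\begin{equation}
\label{sde}
d\eta(x)=[\Delta\eta(x)+r(x)]\,dt+dM(x),\qquad r(x)=\beta[1-\eta(x)]\sum_{y\sim x}\eta(y),
\end{equation}
where $M(x)$ is a martingale. Let $\lambda(x)$ be the rate at which $\eta(x)$ flips. Upward flips occur at rate $r(x)/\theta$, and in the steady state downward flips are equally frequent. Hence, exactly,
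\begin{equation}
\label{flip}
\av r=-\Delta u,\qquad \av\lambda=\frac2\theta\av r .
\end{equation}

We shall need the short-time average of $r$, which we express through coalescing walks as in~\cite{CDP}. Below, $C$ and $c$ are positive constants, and $\lesssim$ means $\le C\times$. All estimates are uniform in space and in small $\beta$. Let $p_t(n)$ be the free heat kernel on $\mathbb Z$, and let
\begin{equation}
G(k)=\int_0^\infty e^{-kt}p_t(0)^d\,dt
\end{equation}
be the lattice Green function at the origin. For small $k$, $G=(4\pi)^{-1}\ln(32/k)+o(1)$ in $d=2$, and $G=G(0)+O(\sqrt k)$ in $d\ge3$. The probability $q(t)$ that two independent walks, started at neighboring sites, have not met by time $t$ satisfies~\cite{ET}
\begin{equation}
\label{q}
q(t)=\frac{\pi}{\ln t}+O\Big(\frac1{\ln^2t}\Big)\quad(d=2),\qquad
q(t)=\frac1{2dG(0)}+O(t^{-1/2})\quad(d\ge3).
\end{equation}

Put $f(u)=u(1-u)$. For neighbors $x,y$, any $\sigma\ge2$, and any initial configuration,
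\begin{equation}
\label{pair}
\av{[1-\eta_\sigma(x)]\eta_\sigma(y)\mid\eta_0}=q(\sigma)f\big(P_\sigma\eta_0(x)\big)+O(\beta\sigma+\omega_\sigma),
\end{equation}
where $\omega_\sigma=(\ln\sigma)^{-9/5}$ in $d=2$ and $\omega_\sigma=\sigma^{-9/20}$ in $d\ge3$.

To prove this, write $h_s=P_s\eta_0$. By reflection in the plane $x_1=0$, $|\nabla h_s|\lesssim s^{-1/2}$ and $|\partial_sh_s|\lesssim1/s$. If $x$ or $y$ lies on the trap, both sides of~(\ref{pair}) are therefore $O(\beta\sigma+\sigma^{-1/2})$. Otherwise, follow the hop marks backward from $x$ and $y$. This gives two coalescing walks, stopped at the trap, which meet a birth mark with probability at most $4d\beta\sigma$. Build them from independent free walks $R,R'$. Let $T$ be the meeting time of these, and $T_0$ the first time that either touches the trap. Up to $O(\beta\sigma)$, the left side of~(\ref{pair}) is the value for independent walks, less the contribution of those that merge:
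\[
[1-h_\sigma(x)]h_\sigma(y)-\av{f(h_{\sigma-T}(R_T));\ T\le\sigma,\ T<T_0}.
\]
Let $\delta$ be the largest distance of either walk from $x$ up to time $T$. If $T_0\le T$, then $x_1\le\delta$ and $h_\sigma(x)\lesssim\delta/\sqrt\sigma$. We may thus replace the first term and the integrand by $f(h_\sigma(x))$, and drop the condition $T<T_0$, at a cost
\[
C\sigma^{-1/2}\big(1+\av{\delta+\sqrt T;\ T\le\sigma}\big).
\]
By H\"older's inequality, the range $s<T\le2s$ contributes at most $C\sqrt s\,[q(s)-q(2s)]^{9/10}$ to the last average. Summing over dyadic $s$, with~(\ref{q}), gives~(\ref{pair}).

\section{Steady state with a trap}
\label{sec:trap}

Since $kG(k)$ increases from $0$ to $1$, we can define a rate $k$ and a length $\ell$ by
\begin{equation}
\label{k}
k\,G(k)=\theta,\qquad \ell=k^{-1/2}.
\end{equation}
From now on $G=G(k)$ and $X=x_1/\ell$. The small parameter is
\begin{equation}
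\eps=\frac1{\theta\ell^d}\quad(d=2,3),\qquad\eps=\frac1\ell\quad(d\ge4).
\end{equation}
In $d=2,3$ it is the inverse number of particles in a volume $\ell^d$. In $d=2$ we have $\eps=1/G\simeq4\pi/\ln(1/\beta)$, and $\beta\simeq k/\eps$. In $d\ge3$, $\beta$ is of order $k$ and $\eps$ is of order $\sqrt k$.

The solution of $U''+f(U)=0$ with $U(0)=0$ and $U(\infty)=1$ is
\begin{equation}
\label{U}
U(X)=\frac32\tanh^2\Big(\frac X2+\tanh^{-1}\frac1{\sqrt3}\Big)-\frac12,\qquad U'(0)=\frac1{\sqrt3}.
\end{equation}
Let $\kappa_s(X,Z)$ be the heat kernel of $\partial_X^2+1-2U$ on the half-line, with absorption at $0$. Define
\begin{align}
B_s(X)&=\int_0^\infty\kappa_s(X,Z)^2f(U(Z))\,dZ-\frac{e^{-2s}}{\sqrt{8\pi s}}\,f(U(X)),\\
\label{Phi}
\Phi(X)&=2\int_0^\infty\frac{B_s(X)\,ds}{(8\pi s)^{(d-1)/2}},\\
\label{V}
V(X)&=-U'(X)\int_0^X\frac{dZ}{U'(Z)^2}\int_Z^\infty U'(Z')\Phi(Z')\,dZ'.
\end{align}
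For $d=2,3$ the function $\Phi$ is bounded (see Section~\ref{sec:rd}), and $V$ is the bounded solution of $V''+(1-2U)V=\Phi$ with $V(0)=0$. None of these functions depends on $\beta$.

Our main result is that, as $\beta\to0$, uniformly over {\it all\/} sites of $\Lambda$,
\begin{equation}
\label{main}
\frac{\rho(x)}\theta=
\begin{cases}
U(X)+\eps V(X)+o(\eps)\,U(X),&d=2,3,\\[2pt]
U(X)\,[1+O(\eps^{11/10})],&d\ge4.
\end{cases}
\end{equation}
Moreover, for $d=2,3$ and $|x-y|/\ell$ bounded away from zero,
\begin{equation}
\label{corr}
\frac{\rho_2(x,y)-\rho(x)\rho(y)}{\theta^2}
=2\eps\int_0^\infty ds\,\frac{e^{-X_\perp^2/8s}}{(8\pi s)^{(d-1)/2}}
\int_0^\infty\kappa_s(X,Z)\kappa_s(X',Z)f(U(Z))\,dZ+o(\eps),
\end{equation}
where $X'=y_1/\ell$, and $\ell X_\perp$ is the separation parallel to the trap.

The derivation has two parts. We first show that a local average of the spins stays close to $U$. We then compute the variance of a single spin in two ways, which yields an equation for $u$. Functions of $X$ are regarded as functions on the lattice, so that $\Delta U=-kf(U)+O(k^2)$.

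\subsection{The linearized equation}

Fix $L\ge3$ so large that $d\pi^2/4L^2\le1/2$, $\cos^d(\pi/L)\ge3/4$ and $U(2L)\ge1/5$. Put
\[
W=1-U-\tfrac15\,{\bf 1}_{\{X\ge2L\}} .
\]
Choose a smooth $\zeta$ of compact support, with $\zeta(0)=1$ and $\zeta''+(1-U)\zeta=-1$ on $[0,2L]$, and let $\psi=U+b\zeta$. Then $\psi''+W\psi$ equals $-b$ for $X<2L$, and $-U/5+O(b)$ beyond. For a small fixed $b>0$ it follows that, on the lattice,
\begin{equation}
\label{psi}
c\le\psi\le C,\qquad(\Delta+kW)\psi\le-ck .
\end{equation}

This has two consequences. First, let $H=\Delta+k(1-2U)$ and $K_t=e^{tH}$, with absorption at the trap. Since $1-2U\le W$, we have $K_t\psi\le e^{-ckt}\psi$. Also $e^{-kt}P_t\le K_t\le e^{kt}P_t$. Using the latter bound over a time of at most $\ell^2$, and the former for the remainder, we get
\begin{equation}
\label{Kb}
\sum_zK_t(x,z)\lesssim e^{-ckt},\qquad K_t(x,z)\lesssim(1+t)^{-d/2}e^{-ckt}.
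\end{equation}

Second, let $\cT=k\int_0^\infty e^{-kt}P_t\,dt$. The function $\psi-\cT[(1+W)\psi]$ is at least $c$ on the plane $x_1=0$, and its image under $k-\Delta$ is at least $ck$ in $\Lambda$. By the maximum principle,
\begin{equation}
\label{contr}
\cT[(1+W)\psi]\le(1-c)\psi .
\end{equation}

\subsection{The coarse-grained field}

Set $\tau=\eps^4\ell^2$ in $d=2$, and $\tau=\ell^{4/3}$ in $d\ge3$. Then $\beta\tau\lesssim\eps^{2/3}$. Define $Y_t=P_\tau\eta_t$. From~(\ref{q}), (\ref{pair}) and~(\ref{k}),
\begin{equation}
\label{repl}
\av{r_t\mid\cF_{t-\tau}}=kf(Y_{t-\tau})+O(k\eps^{3/5}),\qquad
\av{\eta_t\mid\cF_{t-\tau}}=Y_{t-\tau}+O(\beta\tau).
\end{equation}
Here we used that $2d\beta q(\tau)/k-1$ is $O(\eps\ln\eps^{-1})$ in $d=2$, and $O(\eps^{2/3})$ in $d\ge3$. The second relation follows directly from~(\ref{sde}).

Write $\|\cdot\|_p=\av{|\cdot|^p}^{1/p}$. We claim that for each fixed $p\ge4$, uniformly in $t\ge0$ and $x$,
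\begin{equation}
\label{mild}
Y_t=e^{-kt}P_tY_0+k\int_0^te^{-k(t-s)}P_{t-s}(2Y_s-Y_s^2)\,ds+{\cal E}_t,\qquad
\|{\cal E}_t(x)\|_p\lesssim\eps^{1/3}.
\end{equation}

We use two forms of Burkholder's inequality~\cite{Burk}, valid for $p\ge2$. First, a martingale with predictable quadratic variation $Q$ and jumps at most $j$ has norm $\lesssim\|Q\|_{p/2}^{1/2}+j$. Second, if $Z_s$ is adapted, $\av{Z_s\mid\cF_{s-\sigma}}=0$, and $|Z_s|\le z_s$ with $z_s$ nonrandom, then
\begin{equation}
\label{block}
\Big\|\int Z_s\,ds\Big\|_p\lesssim\Big(\sigma\int z_s^2\,ds\Big)^{1/2}.
\end{equation}
Indeed, the values of $Z$ at the times $s+n\sigma$ are martingale differences; one integrates over $0\le s<\sigma$ and applies the Cauchy--Schwarz inequality.

By~(\ref{sde}),
\[
Y_t=e^{-kt}P_tY_0+\int_0^te^{-k(t-s)}P_{t-s}\big[(kY_s+P_\tau r_s)\,ds+P_\tau\,dM_s\big].
\]
Replace $r_s$ by $\av{r_s\mid\cF_{s-\tau}}$. By~(\ref{block}) this costs $C\beta(\tau/k)^{1/2}\lesssim\eps^{1/3}$. Now insert~(\ref{repl}) and shift $s$ by $\tau$ in that term. This produces the integral in~(\ref{mild}), with an error $O(\eps^{3/5}+k\tau)$.

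The remaining stochastic integral has jumps $O(\tau^{-d/2})$, and
\[
Q=\int_0^te^{-2k(t-s)}\sum_zP_{\tau+t-s}(x,z)^2\lambda_s(z)\,ds .
\]
In $d\ge3$, $\lambda$ is bounded, so $Q\lesssim\tau^{-1/2}\lesssim\eps^{2/3}$. In $d=2$, take $\sigma=\eps^2\tau$. By~(\ref{pair}), $\av{\lambda_s\mid\cF_{s-\sigma}}\lesssim\eps$, and this part of $\lambda$ contributes $O(\eps\ln\eps^{-1})$ to $Q$. By~(\ref{block}), the rest has norm $\lesssim(\sigma/\tau)^{1/2}=\eps$. This proves~(\ref{mild}).

\subsection{Closeness to the mean-field profile}

The vacuum also satisfies~(\ref{mild}), so we must show that vacant regions are rare. We begin far from the trap, with the crude bound
\begin{equation}
\label{seed}
w(n)\lesssim\eps^{-4}\ell/n,\qquad n=x_1 .
\end{equation}

By~(\ref{flip}), $\Delta w=\av r\ge0$. The differences $e_n=w(n)-w(n+1)$ are therefore nonincreasing and nonnegative, and $e_n\le1/(n+1)$. Let $y$ be a neighbor of $x$ with $y_1=x_1$. Follow the hop marks backward from $x$ and $y$ for a time $\tau$, to the end points $R$ and $R'$. Birth marks can only raise $\eta(y)$, and the path from $x$ avoids them with probability at least $e^{-2d\beta\tau}$. Hence
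\[
e_{n-1}-e_n=\av{r(x)}\ge c\beta\,\av{[w(R)-w(R')]_+}.
\]

For coalescing walks without the trap, $Z=R_1'-R_1$ is symmetric, with $\av{Z^2}\ge4\tau q(\tau)\ge c\eps\tau$ and $\av{Z^4}\lesssim\tau^2$. Let $n_*=\lceil\sqrt\tau/\eps\rceil$, and let $\Omega$ be the event that both first coordinates stay within $n_*$ of their initial value. By Doob's inequality, $\Omega$ fails with probability $O(\eps^4)$. Its complement thus contributes $O(\eps^2\tau)$ to $\av{Z^2}$, and so
\[
\av{Z_+;\Omega}\ge c\,\eps\tau/n_*\ge c\,\eps^2\sqrt\tau .
\]
For $n>n_*$ the walks avoid the trap on $\Omega$. Convexity of $w$ then gives
\[
e_{n-1}-e_n\ge c\beta\eps^2\sqrt\tau\,e_{n+n_*}\ge c\,\eps^4\ell^{-1}e_{n+n_*}.
\]
Sum over $n>m\ge n_*$, using $w(\infty)=0$ from~(\ref{oneD}). The result is $1/(m+1)\ge c\,\eps^4\ell^{-1}w(m+n_*+1)$. This proves~(\ref{seed}) for $n\ge4n_*$, and for smaller $n$ the bound is trivial.

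Next we carry this information toward the trap, by a block argument in the spirit of~\cite{DN}. Call a site $x$ with $X\ge2L$ {\it good\/} if the mean of $Y$ over the cube of half-width $\ell$ around $x$ is at least $1/5$. Let $\tilde Y$ solve $\partial_t\tilde Y=\Delta\tilde Y+kf(\tilde Y)$ in $\Lambda$, with $\tilde Y_0=Y_0$. It satisfies~(\ref{mild}) with ${\cal E}=0$, so Gronwall's inequality gives
\begin{equation}
\label{gron}
\|Y_t(z)-\tilde Y_t(z)\|_{30}\lesssim e^{2kt}\eps^{1/3}.
\end{equation}

Suppose that $x$ is good at time $0$. By reflection and the local limit theorem~\cite{LL}, $\tilde Y_{\ell^2}\ge P_{\ell^2}Y_0\ge c$ on the cube of half-width $\ell_*=\lceil L\ell\rceil$ around $x$. Let $\chi(z)=\prod_i\cos[\pi(z_i-x_i)/2\ell_*]$ on that cube, and $\chi=0$ outside. Since $\Delta\chi\ge-k\chi/2$, the function $A(t)\chi$ is a subsolution when $\dot A=kA(\frac12-A)$. After a fixed multiple of $\ell^2$ we have $A\ge1/3$. At that time $\tilde Y\ge1/4$ on the cube of half-width $2\ell$.

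Let $P_{\rm bad}(x)$ be the probability that $x$ is not good. Stationarity, (\ref{gron}) and Markov's inequality give, for $|x'-x|\le\ell$,
\[
P_{\rm bad}(x')\le P_{\rm bad}(x)+C\eps^{10},\qquad
{\rm Prob}\big(Y(x)<\tfrac15\big)\le P_{\rm bad}(x)+C\eps^{10}.
\]
For $X\ge\eps^{-7}/2$, the bound~(\ref{seed}) implies $\av{1-Y(x)}=1-P_\tau u(x)\lesssim\eps^3$. Thus $P_{\rm bad}\lesssim\eps^3$ for $X\ge\eps^{-7}$. Every site with $X\ge2L$ is within $O(\eps^{-7})$ steps of that region, so
\begin{equation}
\label{rare}
{\rm Prob}\big(Y(x)<\tfrac15\big)\lesssim\eps^3\qquad(X\ge2L).
\end{equation}

Now let $t\to\infty$ in~(\ref{mild}) and subtract $U=\cT(2U-U^2)+O(k)$. The integrand contains $(2-U-Y)(Y-U)$. Its first factor lies between $0$ and $1+W$, except on the event in~(\ref{rare}). Therefore $h(x)=\|Y(x)-U\|_4$ satisfies $h\le\cT[(1+W)h]+C\eps^{1/3}$. Applying~(\ref{contr}) to the supremum of $h/\psi$, we obtain
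\begin{equation}
\label{conc}
\|Y(x)-U\|_4\lesssim\eps^{1/3}.
\end{equation}
Together with~(\ref{flip}) and~(\ref{repl}), this shows that
\begin{equation}
\label{S}
S\equiv-\Delta u/k=f(U)+O(\eps^{1/3}),\qquad\av\lambda=2S/G .
\end{equation}

\subsection{An identity for the fluctuations}

Put $\phi=\eta-U$. Its drift is $H\phi+N$, where
\[
N=r+\Delta U-k(1-2U)\phi .
\]
The term $N(z)$ is $O(\beta)$, and it depends only on the spins at $z$ and its neighbors. The stationary average of the generator applied to $K_s\phi(x)\,K_s\phi(y)$ vanishes. Since only one spin flips at a time, this relation, integrated over $s>t$, reads
\begin{equation}
\label{ident}
\av{K_t\phi(x)\,K_t\phi(y)}=\int_t^\infty ds\,\Big[\frac2G\sum_zK_s(x,z)K_s(y,z)S(z)
+\av{K_s\phi(x)\,K_sN(y)}+\av{K_s\phi(y)\,K_sN(x)}\Big].
\end{equation}
We now show that the terms with $N$ are $O(\eps^{11/10})$. Take $\phi$ and $N$ at time $0$, and let $\bar N=\av{N\mid\cF_{-\tau}}$. Each of these terms is the same expression with $\bar N$ in place of $N$, plus the average of a covariance conditioned on $\cF_{-\tau}$.

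Consider the covariance first. Given $\cF_{-\tau}$, the variables $N(z)$ and $\phi(z')$ are determined by the backward particle systems started from $z$ with its neighbors, and from $z'$. These can be coupled to independent copies until they first share a site. The conditional covariance is therefore at most $C\beta\,\Pi(z,z')$, where $\Pi$ is the probability that the copies meet within time $\tau$.

The copies are dominated by branching walks, whose mean size is $O(1)$ because $\beta\tau\lesssim1$. Meetings occur at a rate bounded by a constant times the number of adjacent pairs. Summing the mean number of such pairs over $z'$ gives $O(1)$ at each time, so $\sum_{z'}\Pi(z,z')\lesssim\tau$. By~(\ref{Kb}), the covariances contribute at most
\[
C\beta\int_0^\infty\min(1,\tau s^{-d/2})\,e^{-cks}ds\lesssim\eps^{10/9}.
\]
Indeed, the left side is $O(\beta\tau\ln\eps^{-1})$ in $d=2$, and $O(\beta\tau^{2/3})$ in $d\ge3$.

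Turning to $\bar N$, Eq.~(\ref{repl}) gives
\[
\bar N=-k(Y_{-\tau}-U)^2+O(k\eps^{3/5}),
\]
so $\|\bar N\|_2\lesssim k\eps^{3/5}$ by~(\ref{conc}). Define
\[
F_t=\sup_x\|K_t\phi(x)\|_2,\qquad I=k\int_0^\infty F_t\,e^{-ckt}dt<\infty .
\]
The terms with $\bar N$ contribute at most $C\eps^{3/5}I$. By~(\ref{Kb}) and~(\ref{S}), the first term of~(\ref{ident}) is $\lesssim\eps(kt)^{-1/2}$. Setting $x=y$, we find
\[
F_t^2\lesssim\eps(kt)^{-1/2}+\eps^{10/9}+\eps^{3/5}I .
\]
Hence $I\lesssim\eps^{1/2}+\eps^{3/10}I^{1/2}$, which implies $I\lesssim\eps^{1/2}$. At $t=0$ we conclude that
\begin{equation}
\label{cov}
\av{\phi(x)\phi(y)}=\frac2G\int_0^\infty dt\sum_zK_t(x,z)K_t(y,z)S(z)+O(\eps^{11/10}).
\end{equation}

\subsection{The profile}

Let $\nu=u-U$. Because $\eta^2=\eta$, we have exactly
\[
\av{\phi(x)^2}=f(U)+(1-2U)\nu .
\]
We equate this with~(\ref{cov}). The kernel $K_t$ is the product of a one-dimensional kernel $K_t(n,m)$ in the first coordinate and of free kernels in the others. Put $\pi_t=\sum_jp_t(j)^2=p_{2t}(0)$, and note that $2\int_0^\infty e^{-2kt}\pi_t^d\,dt=G$. Using $S=f(U)-\Delta\nu/k+O(k)$, we obtain
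\begin{equation}
\label{nueq}
\frac1kH\nu=\frac2G\int_0^\infty\pi_t^{d-1}\hat B_t[S]\,dt+O(\eps^{11/10}),
\end{equation}
where
\[
\hat B_t[S](n)=\sum_{m\ge1}K_t(n,m)^2S(m)-e^{-2kt}\pi_tS(n).
\]

To find $\nu(n_0)$, take the scalar product of~(\ref{nueq}) with $-g$, where $g(m)={\cal G}(n_0,m)$ and ${\cal G}=k\int_0^\infty K_t\,dt$. Let $\mu=U(n_0/\ell)$, which is of order $\min(1,n_0/\ell)$. With $g=0$ on the trap, we have
\begin{equation}
\label{g}
\sum_mg(m)\lesssim\mu,\qquad\max g\le\sum_m|g(m+1)-g(m)|\lesssim\mu/\ell .
\end{equation}
To see this, note that the one-dimensional kernel of $\cT$ is
\[
\cT(n,m)=\frac{k}{2\sinh\alpha}\big(e^{-\alpha|n-m|}-e^{-\alpha(n+m)}\big),\qquad2(\cosh\alpha-1)=k .
\]
It is unimodal in $m$ and satisfies both bounds. The first bound passes to $g$ through ${\cal G}=\cT+\cT(2-2U){\cal G}$ and~(\ref{Kb}). The second then follows from ${\cal G}=\cT+{\cal G}(2-2U)\cT$.

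For $kt\le1$ we have $K_t(n,m)=[p_t(n-m)-p_t(n+m)][1+O(kt)]$ and $p_t\lesssim\pi_t$. Thus, for any bounded function $S$ on $\mathbb Z$,
\begin{equation}
\label{Bexp}
\hat B_t[S](n)=\sum_jp_t(j)^2[S(n+j)-S(n)]
+O\Big(\pi_t\,kt\sup|S|+\pi_t\sum_{m\ge0}p_t(n+m)\big(|S(m)|+|S(-m)|\big)\Big).
\end{equation}
Split $S=S_0+S_1$. Here $S_0=f(U)$ is continued to $n\le0$ by formula~(\ref{U}), and $S_1=O(\eps^{1/3})$ is continued by zero.

For $S_0$, the first sum in~(\ref{Bexp}) is $O(\pi_tkt)$ by Taylor's formula. Since $|S_0(m)|\lesssim|m|/\ell$, the last term, summed over $n$, is $O(\pi_tt/\ell)$. For $S_1$, we move the shift by $j$ onto $g$, and note that the last term, summed over $n$, is $O(\eps^{1/3}\pi_t\sqrt t)$. For $kt\ge1$ we simply use the one-dimensional form of~(\ref{Kb}). With~(\ref{g}), this gives for all $t$
\begin{equation}
\label{dom}
|(g,\hat B_t[S_0])|\lesssim\mu\,\pi_t\,kt\,e^{-ckt},\qquad
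|(g,\hat B_t[S_1])|\lesssim\mu\,\eps^{1/3}\pi_t\sqrt{kt}\,e^{-ckt}.
\end{equation}
The contribution of $S_1$ to $\nu(n_0)$ is thus $O(\mu\eps^{4/3}\ln\eps^{-1})$, and that of the error in~(\ref{nueq}) is $O(\mu\eps^{11/10})$. In $d\ge4$, $S_0$ contributes $O(\mu k\ln\ell)$. This proves the second line of~(\ref{main}).

In $d=2,3$, put $t=s\ell^2$ and fix $s>0$. Apply the local limit theorem to each term of the expansion of $K_t$ in powers of the bounded potential. This gives $\ell\pi_t\to(8\pi s)^{-1/2}$ and
\[
\ell\hat B_t[S_0](n)=B_s(n/\ell)+o(1),
\]
uniformly in $n$. Let $V_s$ be the bounded solution of $V_s''+(1-2U)V_s=B_s$ with $V_s(0)=0$. Its second derivative is uniformly continuous, so $HV_s/k=B_s+o(1)$ on the lattice. By~(\ref{g}),
\[
-(g,\ell\hat B_t[S_0])=V_s(n_0/\ell)+o(1)\,\mu .
\]
The prefactor of the integral over $s$ is $2\ell^{2-d}/G=2\eps$. By~(\ref{dom}), the integrand is at most $C\mu s^{1-d/2}e^{-cs}$, which is integrable for $d=2,3$. Dominated convergence yields
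\[
\nu(n_0)=2\eps\int_0^\infty\frac{V_s(n_0/\ell)\,ds}{(8\pi s)^{(d-1)/2}}+o(\eps)\mu=\eps V(n_0/\ell)+o(\eps)\mu .
\]
With~(\ref{thin}), this is the first line of~(\ref{main}).

Finally, (\ref{corr}) follows from~(\ref{thin}), (\ref{S}) and~(\ref{cov}) by the same rescaling. The product $\nu(x)\nu(y)$ is $O(\eps^2)$, and short times are dominated through the bound $K_{2t}(x,y)\lesssim|x-y|^{-d}$ for $kt\le1$.

\section{Reaction-diffusion equation}
\label{sec:rd}

We return to physical units, and compare our result with
\begin{equation}
\label{rd}
\frac{\partial c}{\partial t}=D\nabla^2c+k_1c-k_2c^2,\qquad c=0\ \text{ on the trap}.
\end{equation}
At a distance $x$ from the trap, the nontrivial bounded planar steady state is $(k_1/k_2)\,U(x\sqrt{k_1/D})$. (The argument of the hyperbolic tangent thus contains $\sqrt{k_1/4D}$, where~\cite{trap} prints $\sqrt{k_1/3D}$.) By~(\ref{main}), this is asymptotically exact in every $d\ge2$, with
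\begin{equation}
k_1=\frac{D}{a^2}\,k,\qquad k_2=\frac{Da^{d-2}}{G(k)} .
\end{equation}
Nothing is fitted. To leading order,
\[
k_1\simeq\frac{2\pi v}{a\ln(D/va)},\quad k_2\simeq\frac{4\pi D}{\ln(D/va)}\quad(d=2);\qquad
k_1\simeq\frac{v}{2aG(0)},\quad k_2\simeq\frac{Da}{G(0)}\quad(d=3),
\]
where $G(0)=0.2527\ldots$ is Watson's integral for the cubic lattice.

Since the error in~(\ref{main}) is relative to $U$, we may use the result in the layer next to the trap. The trapping rate per unit area in $d=2,3$ is
\begin{equation}
J=c_{eq}\sqrt{\frac{Dk_1}{3}}\,\Big[1-3\eps\int_0^\infty U'(X)\Phi(X)\,dX+o(\eps)\Big].
\end{equation}

Could other rate coefficients absorb the correction $\eps V$? To decide this, we examine $\Phi$ near the trap. For $s\le1$, the kernel $\kappa_s$ equals $\kappa^0_s\,[1+O(s)]$, where $\kappa_s^0$ is the Gaussian kernel minus its image. A Gaussian integration gives
\[
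\int_0^\infty\kappa^0_s(X,Z)^2Z\,dZ=\frac{X}{\sqrt{8\pi s}}\,{\rm erf}\frac X{\sqrt{2s}} .
\]
Write $f(U(Z))=Z/\sqrt3+O(Z^2)$, where the remainder has a bounded second derivative. The continuum form of~(\ref{Bexp}) shows that the remainder contributes $O(\sqrt s)$ to $B_s$. For $s\ge X^2$ it contributes only $O(X)$, because $\int\kappa_s^0(X,Z)Z^2dZ\lesssim X(X+\sqrt s)$. Hence, for $X\le1$ and $s\le1$,
\begin{equation}
B_s(X)=-\frac{X}{\sqrt{24\pi s}}\,{\rm erfc}\frac X{\sqrt{2s}}+O\big(\min(\sqrt s,X)\big).
\end{equation}
For $X\ge1$ and $s\le1$, the same expansion gives $B_s=O(\sqrt s)$. For $s\ge1$, the continuum form of~(\ref{Kb}) gives $|B_s|\lesssim\min(1,X)e^{-cs}$. The integral~(\ref{Phi}) therefore converges absolutely, with a bound independent of $X$. As $X\to0$,
\begin{equation}
\label{wall}
\Phi(X)=-\frac{X\ln(1/X)}{2\sqrt3\,\pi}+O(X)\quad(d=2),\qquad
\Phi(X)=-\frac1{4\sqrt3\,\pi^2}+O\Big(X\ln\frac1X\Big)\quad(d=3).
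\end{equation}

Now suppose that, along some sequence $\beta\to0$, a profile $A\,U(x_1/\ell')$ matches $\rho/\theta$ uniformly to within $o(\eps)$. Large $x_1$ forces $A=1+o(\eps)$, and $x_1\approx\ell$ then forces $\ell/\ell'=1+O(\eps)$. Passing to a subsequence, we get $V=bXU'$ for some constant $b$. It follows that
\[
\Phi=V''+(1-2U)V=-2bf(U).
\]
This is impossible, since $\Phi/f(U)$ diverges at the trap by~(\ref{wall}).

In $d=1$, the profile $1-(1+\beta)^{-x_1}$ tends to $1-e^{-\beta x_1}$. This is not a rescaling of $U$, because $U''(0)=0$. We can now state the accuracy of~(\ref{rd}) in all dimensions. The largest deviation of its steady state from the true profile, relative to $c_{eq}$ and minimized over $k_1$ and $k_2$, is
\begin{equation}
\asymp1\quad(d=1),\qquad\asymp\frac1{\ln(1/\beta)}\quad(d=2),\qquad\asymp\beta^{1/2}\quad(d=3),\qquad O(\beta^{11/20})\quad(d\ge4),
\end{equation}
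where $\asymp$ means bounded above and below by constant multiples.

\section{Discussion}
\label{sec:disc}

We have determined the steady-state profile of reversible coalescence with a planar trap in all dimensions $d\ge2$, at small birth rate. The reaction-diffusion equation is asymptotically exact precisely when $d\ge2$. This answers the question of~\cite{trap} for the trap problem, in agreement with the renormalization group value for the exponents~\cite{JMS}. In two and three dimensions, the leading departure from that equation is given by~(\ref{V}). The trap also creates the positive correlations~(\ref{corr}), which are absent at equilibrium and extend over the whole depletion zone.

In two dimensions the approach to mean-field behavior is very slow. The parameter $\eps=1/G$ decays like $4\pi/\ln(1/\beta)$, and it is still about $1$ at $\beta=10^{-4}$. This may help to explain why simulations pointed to a higher critical dimension, although those concerned moving fronts, about which we have proved nothing.

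Several problems remain. Our results are asymptotic in $\beta$, whereas the one-dimensional profile is known for every birth rate. For $d\ge4$ we expect the true error to be of order $\beta$, with a logarithm in $d=4$, so our exponent $11/20$ is presumably not optimal. It would also be interesting to treat curved traps, and a drift away from the trap, which drives a transition to the vacuum in one dimension~\cite{drift}. Near such a transition the decay rate in~(\ref{Kb}) should vanish, and fluctuations should then matter more than they do here.

\end{document}
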